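\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}[1]{\mathcal{D}_{#1}}
\newcommand{\TT}[1]{\vec{T}_{#1}}
\DeclareMathOperator{\exo}{ex_o}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Large compressibility of oriented graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressibility of an acyclic oriented graph determines its Tur\'an density and bounds its oriented Ramsey number from below.
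Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk asked how fast it can grow with the order $p$ of a longest directed path when all out-degrees are at most $k$.
We show that it can be as large as $p^{k^2/\log^3 k}$, so no bound of the form $p^{O(k)}$ holds.
The same is true with the number of vertices in place of $p$.
For oriented Ramsey numbers, the best previous exponent was $k^{2/3-o(1)}$, due to Fox, He and Wigderson. In their setting of maximum total degree $\Delta$, we raise it to $(1/2-o(1))\Delta/\log\Delta$.
We also prove that the optimal exponent for out-degree $k$ is, up to a shift of $k$ by one, the Erd\H os--Hajnal exponent of the tournaments in which every subtournament is dominated by $k$ vertices.
The main step is a construction of such tournaments with very small transitive subtournaments.
\end{abstract}

\section{Introduction}

For an oriented graph $H$, let $\exo(n,H)$ be the largest number of arcs in an $n$-vertex oriented graph with no copy of $H$. The Erd\H os--Stone Theorem reduces the undirected version of this problem to the chromatic number. Valadkhan \cite{Val} identified the parameter that does the same for oriented graphs.

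\begin{definition}
The \emph{compressibility} $\tau(H)$ of an acyclic oriented graph $H$ is the least $N$ such that $H$ has a homomorphism to every tournament on $N$ vertices.
\end{definition}

\begin{theorem}[Valadkhan \cite{Val}]
If $H$ is acyclic and has at least one arc, then
\[\exo(n,H)=\left(1-\frac{1}{\tau(H)-1}\right)\binom n2+o(n^2).\]
\end{theorem}

Requiring the homomorphism to be injective gives the \emph{oriented Ramsey number} $\vec r(H)$, so $\vec r(H)\geq\tau(H)$. If $p(H)$ is the order of a longest directed path in $H$, then $p(H)\leq\tau(H)\leq 2^{p(H)-1}$. Lyu \cite{Lyu} showed that the growth can be exponential even for graphs of large girth. Bounding the degrees changes this. Let $\D{k}$ be the family of acyclic oriented graphs with out-degree at most $k$, and put
\[\tau_k(p)=\max\{\tau(H): H\in\D{k},\ p(H)\leq p\}.\]
Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk \cite{GJKNS} proved that $\tau_2(p)=O(p^4)$, and that the Erd\H os--Hajnal conjecture implies a polynomial bound on $\tau_k(p)$ for every $k$. They also recorded the unconditional bound
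\begin{equation}\label{eq:quasi}
\tau_k(p)\leq (kp)^{O(k\log p)},
\end{equation}
which comes from an argument of Fox, He and Wigderson \cite{FHW}.

Much less is known about lower bounds. None better than linear is given in \cite{GJKNS}. Fox, He and Wigderson \cite{FHW} constructed acyclic oriented graphs on $n$ vertices with maximum total degree $\Delta$ and
\begin{equation}\label{eq:FHW}
\vec r(H)\geq n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}.
\end{equation}
To our knowledge, this has not been improved, even when only the out-degree is restricted. It is natural to guess that the right exponent is linear in the degree. The exponent in \eqref{eq:quasi} is linear in $k$, a random tournament on $2^{O(k)}$ vertices already admits a homomorphism from every member of $\D{k}$, and undirected graphs with maximum degree $\Delta$ have Ramsey number at most $2^{O(\Delta)}n$ \cite{DS}.

We show that this guess is wrong for the out-degree. For large $k$ there are graphs $H\in\D{k}$ on $n$ vertices with
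\[\vec r(H)\geq\tau(H)\geq n^{k^2/\log^3k}\]
(Theorem~\ref{thm:out-degree}). In particular, $\tau_k(p)\geq p^{k^2/\log^3k}$ for large $p$, and the factor $\log p$ cannot be removed from the exponent in \eqref{eq:quasi}. For maximum total degree $\Delta$, we improve the exponent in \eqref{eq:FHW} to $(\Delta-5)/(2\log\Delta)$ (Theorem~\ref{thm:max-degree}). We also show that the growth of $\tau_k$ is governed by the Erd\H os--Hajnal problem for tournaments whose subtournaments have small dominating sets (Theorem~\ref{thm:equivalence}). The near-quadratic exponent comes from a new construction for that problem (Theorem~\ref{thm:construction}). We do not decide whether $\tau_k(p)$ is polynomial for $k\geq3$. Our results give an equivalent form of this question and a lower bound on the degree of any such polynomial.

Several of our tools have appeared before. Lexicographic powers were used for lower bounds of this kind in \cite{CFLS,FHW}. Finding dominating sets with the minimax theorem and $\epsilon$-nets goes back to Alon, Brightwell, Kierstead, Kostochka and Winkler \cite{ABKKW}. Superimposing randomly placed copies of a pseudorandom graph is an idea of Alon and R\"odl \cite{AR}. Hajebi \cite{Haj} recently combined lexicographic powers with many independent coordinates to disprove the multicolor Erd\H os--Hajnal conjecture, but his construction is different from ours and we do not use it.

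\section{Notation and basic properties of subdomination}

All logarithms are to base $2$. We write $u\to v$ if $uv$ is an arc, and $N^+(v)$, $N^-(v)$ for the out- and in-neighborhood of $v$. The transitive tournament on $h$ vertices is $\TT{h}$, and $\tr(T)$ is the largest order of a transitive subtournament of $T$. We identify a set of vertices of a tournament with the subtournament it induces. Its \emph{source}, if it has one, is the vertex with arcs to all the others.

The \emph{composition} $R\odot F$ of two tournaments is obtained from $R$ by substituting a copy of $F$ for each vertex. These copies are the \emph{fibers}, and $\pi\colon V(R\odot F)\to V(R)$ is the projection. We let $R^0$ be a single vertex and $R^m=R\odot R^{m-1}$. A set $S$ \emph{dominates} a set $X$ if every vertex of $X$ belongs to $S$ or has an in-neighbor in $S$. The name of the following parameter is taken from \cite{NSS}.

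\begin{definition}
The \emph{subdomination number} $\sd(T)$ of a tournament $T$ is the least $k$ such that every set $U\subseteq V(T)$ is dominated by at most $k$ of its own vertices. Let
\[\eta_k=\sup\left\{\frac{\log|T|}{\log\tr(T)}: |T|\geq2,\ \sd(T)\leq k\right\}\in[1,\infty].\]
\end{definition}

\begin{example}\label{ex:random}
The directed triangle shows that $\eta_2\geq\log3$. By a theorem of Erd\H os and Moser \cite{EM}, for every $h\geq2$ there is a tournament on $\lfloor2^{h/2}\rfloor$ vertices with no $\TT{h+1}$. Any tournament on at most $2^k$ vertices can be dominated greedily by $k$ vertices, so $\eta_k\geq k/\log(2k)$.
\end{example}

The upper bound in the next theorem is essentially the argument of \cite{GJKNS}. The lower bound is its converse. Together they show that $\tau_k$ is polynomial for all $k$ if and only if $\eta_k$ is finite for all $k$.

\begin{theorem}\label{thm:equivalence}
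For every $k\geq2$,
\[\eta_{k-1}\leq\liminf_{p\to\infty}\frac{\log\tau_k(p)}{\log p}\leq\limsup_{p\to\infty}\frac{\log\tau_k(p)}{\log p}\leq\eta_k.\]
\end{theorem}

For the proof we need a universal member of $\D{k}$. The graph $H_{k,p}$ has layers $L_1,\ldots,L_p$, where $L_1$ is a single vertex. For every nonempty set $S\subseteq L_1\cup\dots\cup L_i$ of size at most $k$, the layer $L_{i+1}$ has one vertex with out-neighborhood $S$. Thus $H_{k,p}\in\D{k}$ and $p(H_{k,p})\leq p$.

A \emph{$k$-chain} of length $p$ in a tournament is a sequence of nonempty sets $W_1\subseteq\dots\subseteq W_p$ such that, for $i<p$, any at most $k$ vertices of $W_i$ have a common in-neighbor in $W_{i+1}$. Under a homomorphism from $H_{k,p}$, the images of the sets $L_1\cup\dots\cup L_i$ form a $k$-chain.

\begin{lemma}\label{lem:source}
Let $\sd(R)\leq k-1$, and let $W_1\subseteq\dots\subseteq W_p$ be a $k$-chain in $R\odot F$. Then there are a vertex $a$ of $R$ and at least $(p-|R|)/\tr(R)$ consecutive indices $i$ for which $a$ is the source of $\pi(W_i)$.
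\end{lemma}

\begin{proof}
Put $P_i=\pi(W_i)$. Suppose that $i<p$ and $P_i$ has no source. Take a set $S\subseteq P_i$ of at most $k-1$ vertices that dominates $P_i$. At most one vertex of $S$ has no in-neighbor in $S$. If there is one, add to $S$ one of its in-neighbors in $P_i$. Now $|S|\leq k$ and every vertex of $P_i$ has an in-neighbor in $S$.

Choose a preimage in $W_i$ of each vertex of $S$, and let $w\in W_{i+1}$ be a common in-neighbor of these preimages. No vertex of $S$ has an arc to $\pi(w)$, so $\pi(w)\notin P_i$ and $P_{i+1}\neq P_i$. Hence, counting also $i=p$, there are at most $|R|$ indices for which $P_i$ has no source.

The sets $P_i$ increase, so the indices with a given source form an interval. Moreover, if $i<j$ and $P_i$, $P_j$ have different sources $a$, $a'$, then $a'\to a$. The sources therefore induce a transitive tournament, and there are at most $\tr(R)$ of them.
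\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
For the upper bound, assume that $\eta_k<\infty$. Let $p\geq2$, let $H\in\D{k}$ satisfy $p(H)\leq p$, and let $T$ be a tournament with $|T|\geq p^{\eta_k}$. If $\sd(T)\leq k$, then $T$ contains $\TT{p}$, to which $H$ has a homomorphism. Otherwise there is a set $U$ in which any at most $k$ vertices have a common in-neighbor. We can then map $H$ to $U$ greedily, handling each vertex after its out-neighbors.

For the lower bound, fix $R$ with $|R|\geq2$ and $\sd(R)\leq k-1$, and put $h=\tr(R)\geq2$. Let $\lambda_m$ be the maximum length of a $k$-chain in $R^m$, so $\lambda_0=1$. Apply Lemma~\ref{lem:source} to a $k$-chain in $R\odot R^{m-1}$. If $a$ is the source of $\pi(W_{i+1})$, then every vertex of $W_{i+1}$ with an out-neighbor in the fiber of $a$ lies in that fiber. So on the interval given by the lemma, the intersections of the sets $W_i$ with this fiber form a $k$-chain in $R^{m-1}$. It follows that $\lambda_m\leq h\lambda_{m-1}+|R|$, and by induction $\lambda_m+|R|\leq(|R|+1)h^m$.

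Consequently, $H_{k,p}$ has no homomorphism to $R^m$ when $p\geq(|R|+1)h^m$. For such $p$ we have $\tau_k(p)>|R|^m$, so the lower limit is at least $\log|R|/\log h$.
\end{proof}

\section{Tournaments with small subdomination number}

In this section, we improve the bound of Example~\ref{ex:random} to $\eta_k\geq k^2/(\log k)^{2+o(1)}$.

\begin{theorem}\label{thm:construction}
For every integer $t\geq64$ there is a tournament $R$ with
\[\frac{\log|R|}{\log\tr(R)}\geq\frac{t}{4096}\qquad\text{and}\qquad\sd(R)=O\!\left(\sqrt t\,\log t\,(\log\log t)^2\right).\]
\end{theorem}

The construction repeatedly takes a $t$-th lexicographic power and perturbs each of its $t$ levels independently. Each round brings the exponent closer to order $t$. On the other hand, we will see that $t$ such perturbations force dominating sets of size only about $\sqrt t$.

We work first with undirected graphs. A set is \emph{homogeneous} in $G$ if it is a clique or an independent set, and $\rho(G)$ is the largest size of such a set.

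\begin{definition}
Let $G$ and $\Gamma$ be graphs, let $V=V(G)$, and let $\varphi_1,\ldots,\varphi_t\colon V^t\to V(\Gamma)$ be maps. The corresponding \emph{twisted power} of $G$ has vertex set $V^t$. Two vertices $x$ and $y$ that first differ in coordinate $j$ are adjacent if exactly one of the conditions $x_jy_j\in E(G)$ and $\varphi_j(x)\varphi_j(y)\in E(\Gamma)$ holds.
\end{definition}

\begin{lemma}\label{lem:power}
Let $t\geq64$, let $G$ be a graph, and put $L=t\log|G|$. Suppose that $\rho(G)\leq2^g$, where $\log(2t)\leq g\leq L$. Then $G$ has a twisted power $G'$, with $\Gamma$ containing no $4$-cycle, such that $\rho(G')\leq2^{32\sqrt{Lg}}$.
\end{lemma}

\begin{proof}
Put $\ell=\sqrt{Lg}\geq g\geq7$ and $q=2^{\lceil\ell\rceil}$. Let $\Gamma$ be the polarity graph of order $M=q^2+q+1$. Its vertices are the points of the projective plane over $\mathbb F_q$, and two distinct points are adjacent if they are orthogonal. Any two vertices have at most one common neighbor.

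Call a subset of $V(\Gamma)$ \emph{small} if it has at most $3q^{3/2}$ elements. If $P$ and $Q$ are not small, then $P\times Q$ contains a nonadjacent pair, as $\Gamma$ has no $4$-cycle. It also contains an adjacent pair. Indeed, adding loops at the $q+1$ self-orthogonal points gives a $(q+1)$-regular graph with nontrivial eigenvalues $\pm\sqrt q$. By the expander mixing lemma \cite[Section~9.2]{AS}, the number of orthogonal pairs in $P\times Q$ is at least
\[\frac{q+1}{M}|P||Q|-\sqrt{q|P||Q|}\geq\sqrt{q|P||Q|}>q+1.\]

We say that a set $Y\subseteq V^t$ is \emph{poor at level $j$} if $\varphi_j(Y)$ is small. Let $r=\lceil4L/\ell\rceil\leq5L/\ell$. We first choose the maps so that
\begin{equation}\label{eq:poor}
\text{every set that is poor at $r$ different levels has at most $2^{4\ell}$ elements.}
\end{equation}
Take all values $\varphi_j(x)$ independently and uniformly at random. Fix $r$ levels and a small set $P_j$ for each of them, which can be done in at most $2^{Mt}$ ways. A small set has density at most $3q^{-1/2}\leq q^{-1/4}$. Hence a given $x$ satisfies $\varphi_j(x)\in P_j$ at all these levels with probability at most $q^{-r/4}\leq2^{-L}$. There are $2^L$ vertices, so the probability that at least $u=Mt+2$ of them do so is at most $1/u!\leq2^{-Mt-1}$. By the union bound, for some choice of the maps every set that is poor at $r$ levels has at most $Mt+1\leq4tq^2\leq2^{4\ell}$ elements. This is \eqref{eq:poor}.

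Now let $X$ be homogeneous in $G'$. For a sequence $w$ of vertices of $G$, let $X_w$ be the set of elements of $X$ that begin with $w$. If $w$ has length $j-1$, the nonempty sets $X_{wa}$, $a\in V$, are the \emph{children} of $X_w$, and they lie at level $j$.

The set $X_w$ has at most $2^{3g}$ children. To see this, pick one vertex from each child and join two of them if their images under $\varphi_j$ are adjacent in $\Gamma$. This auxiliary graph has no $K_4$. The $j$-th coordinates of any of its independent sets are distinct and form a homogeneous set of $G$. By the Erd\H os--Szekeres bound on Ramsey numbers \cite{ES}, it has fewer than $\binom{\rho(G)+3}{3}\leq2^{3g}$ vertices.

At most one child of $X_w$ is not poor at level $j$. Indeed, since $X$ is homogeneous, for $a\neq b$ the pairs in $\varphi_j(X_{wa})\times\varphi_j(X_{wb})$ are all adjacent or all nonadjacent in $\Gamma$. So we can designate a \emph{main} child of each $X_w$ in such a way that all other children are poor at their level.

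Number the children of each $X_w$. Follow a vertex $x\in X$ through the levels, and whenever it enters a child that is not main, record the level and the number of that child. Stop after $r$ records. There are at most $(t2^{3g}+1)^r\leq2^{4gr}\leq2^{20\ell}$ possible lists. A list with fewer than $r$ records determines $x$. The vertices with a given list of $r$ records lie in the same $r$ children, so they form a set that is poor at $r$ levels. By \eqref{eq:poor}, we get $|X|\leq2^{24\ell}$.
\end{proof}

To bound the subdomination number, we use the $\epsilon$-net theorem in the following form.

\begin{theorem}[Haussler and Welzl \cite{HW}, Blumer et al.~\cite{BEHW}]\label{thm:nets}
There is a constant $C$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set, with VC-dimension at most $D$, where $D\geq1$. Let $\mu$ be a probability distribution on this set, and let $0<\epsilon\leq1$. Then, with probability at least $1/2$, a sample of $\lceil CD\epsilon^{-1}\log(2/\epsilon)\rceil$ independent points from $\mu$ meets every $F\in\mathcal F$ with $\mu(F)\geq\epsilon$.
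\end{theorem}

A pair $(A,B)$ of disjoint sets of vertices of a tournament is \emph{$D$-simple} if both families $\{N^-(y)\cap A:y\in B\}$ and $\{N^-(x)\cap B:x\in A\}$ have VC-dimension at most $D$. This property passes to subsets of $A$ and $B$. Put $D'=\lceil4CD\rceil$.

\begin{observation}\label{obs:pair}
If $(A,B)$ is a $D$-simple pair of nonempty sets, then one of them is dominated by at most $D'$ vertices of the other.
\end{observation}

\begin{proof}
By the minimax theorem, either some distribution $\mu$ on $A$ has $\mu(N^-(y))\geq1/2$ for all $y\in B$, or some distribution $\mu$ on $B$ has $\mu(N^-(x))\geq1/2$ for all $x\in A$. Apply Theorem~\ref{thm:nets} with $\epsilon=1/2$.
\end{proof}

The next lemma is responsible for the square root in Theorem~\ref{thm:construction}.

\begin{lemma}\label{lem:root}
Let $s\geq2$, and let $B_1,\ldots,B_{s+1}$ be a partition of the vertices of a tournament $T$ into possibly empty sets. Put $A_j=B_{j+1}\cup\dots\cup B_{s+1}$. Suppose that $(A_j,B_j)$ is $D$-simple for every $j\leq s$, and that each of $B_1,\ldots,B_{s+1}$ is dominated by at most $2D'$ vertices of $T$. Then $T$ is dominated by $O(D\sqrt s\log s)$ vertices.
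\end{lemma}

\begin{proof}
We dominate $B_{s+1}$ separately, and the other sets in rounds. Let $J\subseteq\{1,\ldots,s\}$ consist of the indices of the sets not yet dominated, and let $n=|J|\geq1$. We show that, for some $b\geq1$, we can dominate $b$ of these sets with
\begin{equation}\label{eq:round}
O\!\left(Db\log s/\sqrt n\right)
\end{equation}
vertices. This suffices, since $b/\sqrt n\leq2(\sqrt n-\sqrt{n-b})$ and the costs of the rounds telescope.

Let $m=\lceil\sqrt n\log s\rceil$. If $n<2m$, then $\sqrt n<4\log s$, and dominating a single set with $2D'$ vertices meets \eqref{eq:round}. So assume that $n\geq2m$. Let $J'$ consist of the $\lfloor n/2\rfloor\geq m$ smallest elements of $J$, and let $A=A_{\max J'}$. Then $A$ contains $B_j$ for all $j\in J\setminus J'$, and $(A,B_j)$ is $D$-simple for all $j\in J'$.

Suppose first that there are distributions $\mu_j$ on $B_j$, for $j\in J'$, such that
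\[\sum_{j\in J'}\mu_j(N^+(x))<m/2\quad\text{for every }x\in A.\]
Fix any $m$ indices in $J'$. For every $x\in A$, one of them satisfies $\mu_j(N^-(x))>1/2$. For each of these indices, Theorem~\ref{thm:nets} gives at most $D'$ vertices of $B_j$ that dominate all $x\in A$ with $\mu_j(N^-(x))\geq1/2$. Together, these at most $mD'$ vertices dominate $A$. This meets \eqref{eq:round} with $b\geq n/2$.

If there are no such distributions, then by the minimax theorem there is a distribution $\nu$ on $A$ such that
\[\sum_{j\in J'}v_j\geq m/2,\quad\text{where}\quad v_j=\min_{y\in B_j}\nu(N^-(y)).\]
Since $\sum_{a\leq n}1/a\leq1+\ln s$, there is $a\geq1$ such that the $a$-th largest of the numbers $v_j$, call it $\epsilon$, is at least $m/(2a(1+\ln s))$. In particular, $\log(2/\epsilon)=O(\log s)$. Take a sample from $\nu$ of the size given in Theorem~\ref{thm:nets}, which is
\[O\!\left(Da\log^2s/m\right)=O\!\left(Da\log s/\sqrt n\right).\]
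Each set $B_j$ with $v_j\geq\epsilon$ is dominated by the sample with probability at least $1/2$. So some sample dominates $b\geq a/2$ of the sets, which again meets \eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $I=\lceil\log\log t\rceil+1$. Define $g_0=\log(2t)$ and $g_i=32\sqrt{t^ig_{i-1}}$, and put $c_i=t^i/g_i$ and $\theta=t/1024$. Then $c_i=\sqrt{\theta c_{i-1}}$. Both $c_0$ and $\theta$ are at least $1/t$, so every $c_i$ is at least $1/t$. This gives $g_{i-1}\leq t^i$, and hence also $g_i\geq g_{i-1}\geq\log(2t)$.

Let $G_0$ be the edgeless graph on $\{0,1\}$. Applying Lemma~\ref{lem:power} repeatedly, we obtain graphs $G_1,\ldots,G_I$ such that $G_i$ is a twisted power of $G_{i-1}$ and $\rho(G_i)\leq2^{g_i}$. We identify $V(G_i)$ with $\{0,1\}^{t^i}$ by concatenation, and put $L=t^I$.

Order $\{0,1\}^L$ lexicographically. The tournament $R$ has this vertex set, and for $x<y$ we let $y\to x$ if $xy\in E(G_I)$ and $x\to y$ otherwise. By the Erd\H os--Szekeres theorem on monotone subsequences \cite{ES}, a transitive subtournament on more than $\rho(G_I)^2$ vertices contains more than $\rho(G_I)$ vertices on which its order agrees with the lexicographic order or with its reverse. These would be homogeneous in $G_I$. Thus $\log\tr(R)\leq2g_I$. As $2^I\geq2\log t$ and $c_0/\theta\geq t^{-2}$, we obtain
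\[\frac{\log|R|}{\log\tr(R)}\geq\frac{c_I}{2}=\frac\theta2\left(\frac{c_0}{\theta}\right)^{2^{-I}}\geq\frac\theta4=\frac t{4096}.\]

It remains to bound $\sd(R)$. For $0\leq i\leq I$, divide the positions $1,\ldots,L$ into consecutive intervals of length $t^i$, and call all these intervals \emph{blocks}. A \emph{proper} block $Q$ is one of length $t^{i-1}$ with $i\leq I$. It is the $j$-th part of a block $Q^+$ of length $t^i$, for some $j$. Let $\psi_Q(x)$ be the value on $x|_{Q^+}$ of the map $\varphi_j$ used to construct $G_i$, and write $\sim$ for adjacency in the corresponding graph $\Gamma$. Unfolding the definition of a twisted power, we see that two vertices $x,y$ that first differ at position $m$ are adjacent in $G_I$ exactly when
\begin{equation}\label{eq:parity}
\psi_Q(x)\sim\psi_Q(y)\ \text{ for an odd number of the $I$ proper blocks $Q$ containing $m$.}
\end{equation}

\begin{claim}\label{clm:simple}
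There is $D=O(I\log I)$ such that the following holds for every block $Q=[a,b]$ and every $z\in\{0,1\}^b$. Let $A$ be the set of vertices that begin with $z$, and let $B$ be the set of the other vertices that begin with $z_1\ldots z_{a-1}$. Then $(A,B)$ is $D$-simple in $R$.
\end{claim}

\begin{proof}
Let $x\in A$ and $y\in B$. The first position $m$ at which they differ lies in $Q$. Both $m$ and the lexicographic order of $x$ and $y$ depend only on $y$. A block $Q'$ containing $m$ either contains $Q$ or is strictly contained in $Q$. In the second case $Q'^+\subseteq Q$, so $\psi_{Q'}$ is constant on $A$. By \eqref{eq:parity}, there is a function $\sigma\colon B\to\{0,1\}$ such that $x\to y$ if and only if
\[\sigma(y)+\left|\{Q'\supseteq Q\text{ a proper block}:\psi_{Q'}(x)\sim\psi_{Q'}(y)\}\right|\]
is odd.

In a graph with no $4$-cycle, the neighborhoods have at most $1+u+\binom u2\leq u^2$ different intersections with a set of at most $u$ vertices, where $u\geq2$. Hence, on any $u\geq2$ vertices of one of the sets $A$ and $B$, the vertices of the other set induce at most $2u^{2I}$ patterns. A shattered set therefore satisfies $2^u\leq2u^{2I}$, which gives $u=O(I\log I)$.
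\end{proof}

Fix a nonempty set $U\subseteq V(R)$. We choose bits $z_1,\ldots,z_L$ one at a time, writing $U_m$ for the set of vertices of $U$ that begin with $z_1\ldots z_m$, so that $U_0=U$. By Claim~\ref{clm:simple} for the block $\{m\}$ and Observation~\ref{obs:pair}, we can choose $z_m$ so that $U_m$ is nonempty and $U_{m-1}\setminus U_m$ is dominated by at most $D'$ vertices of $U_m$.

Let $e$ be the least index such that $U_e$ is dominated by at most $D'$ vertices of $U$. It exists because $U_L$ is a single vertex, and we may assume that $e\geq1$. By the choice of $z_e$, the set $U_{e-1}$ is dominated by at most $2D'$ vertices of $U$.

Using the base $t$ expansion of $e-1$, divide the positions $1,\ldots,e-1$ into consecutive blocks $[a_1,b_1],\ldots,[a_s,b_s]$ with $s\leq It$. Put
\[B_j=U_{a_j-1}\setminus U_{b_j}\quad(j\leq s),\qquad B_{s+1}=U_{e-1}.\]
These sets partition $U$, and $B_{j+1}\cup\dots\cup B_{s+1}=U_{b_j}$. The pair $(U_{b_j},B_j)$ is $D$-simple by Claim~\ref{clm:simple}. Since $b_j<e$, the set $U_{b_j}$ is not dominated by $D'$ vertices of $U$. So by Observation~\ref{obs:pair}, the set $B_j$ is dominated by at most $D'$ vertices of $U$. After adding empty sets at the beginning to make $s=It$, we can apply Lemma~\ref{lem:root} to $U$. It shows that $U$ is dominated by
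\[O\!\left(D\sqrt{It}\,\log t\right)=O\!\left(\sqrt t\,\log t\,(\log\log t)^2\right)\]
of its own vertices.
\end{proof}

\section{Oriented graphs with bounded degree}

Theorems~\ref{thm:equivalence} and~\ref{thm:construction} already give a near-quadratic exponent for $\tau_k(p)$. However, the graphs $H_{k,p}$ are far too large to say anything about Ramsey numbers. In this section, we obtain lower bounds in terms of the number of vertices.

\begin{theorem}\label{thm:out-degree}
For every sufficiently large $k$, and every $n$ sufficiently large in terms of $k$, there is a graph $H\in\D{k}$ on $n$ vertices such that
\[\vec r(H)\geq\tau(H)\geq n^{k^2/\log^3k}.\]
Moreover, the in-degree of $H$ is bounded by a function of $k$.
\end{theorem}

\begin{theorem}\label{thm:max-degree}
For every $\Delta\geq6$, and every $n$ sufficiently large in terms of $\Delta$, there is an acyclic oriented graph $H$ on $n$ vertices with maximum total degree at most $\Delta$ such that
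\[\vec r(H)\geq\tau(H)\geq n^{(\Delta-5)/(2\log\Delta)}.\]
\end{theorem}

Both proofs rest on the following property of compositions, which is also used in \cite{FHW}. It holds because all arcs between two different fibers have the same direction.

\begin{observation}\label{obs:between}
If $x\to y\to z$ in $R\odot F$, and $x$ and $z$ lie in the same fiber, then $y$ lies in this fiber too.
\end{observation}

\begin{definition}
A \emph{gadget} for a tournament $R$ is an acyclic oriented graph $G$ with two terminals and a set of \emph{marked} arcs. The terminal $s$ has in-degree $0$ and out-degree $1$, and the terminal $z$ has out-degree $0$ and is not adjacent to $s$. The marked arcs avoid the terminals, and no two of them share a tail or share a head. Finally, for every tournament $F$, every homomorphism from $G$ to $R\odot F$ must satisfy the following.
\begin{itemize}
\item[(i)] Both ends of some marked arc are mapped to the same fiber.
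\item[(ii)] If $s$ and $z$ are mapped to the same fiber, then all of $G$ is mapped to this fiber.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:gadget}
Let $G$ be a gadget for $R$ with $P\geq2$ marked arcs. For every large $n$ there is an acyclic oriented graph $H$ on $n$ vertices with
\[\tau(H)\geq n^{\log|R|/\log P-o(1)}.\]
For every vertex of $H$ there is a vertex $v$ of $G$ with at least the same in- and out-degree, after we add $1$ to the out-degree of $v$ if it is the tail of a marked arc, and add $d^-_G(z)$ to its in-degree if it is the head of a marked arc.
\end{lemma}

\begin{proof}
Let $H_1=G$. To form $H_{m+1}$, take $G$ and, for each marked arc $uv$, add a new copy of $H_m$ whose terminals $s$ and $z$ are identified with $u$ and $v$, respectively. The terminals of $H_{m+1}$ are those of $G$. They avoid the marked arcs, so their degrees never change, and the statement on degrees follows by induction. A directed path can pass through a copy only from $u$ to $v$, so $H_{m+1}$ is acyclic. Also, $|H_m|\leq|G|P^m$.

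By induction, every $H_m$ has property (ii). We claim that $H_m$ has no homomorphism to $R^m$. For $m=1$ this follows from (i), as the fibers of $R^1$ are single vertices. A homomorphism from $H_{m+1}$ to $R\odot R^m$ would, by (i), map some marked arc into one fiber. By (ii), it would map the copy of $H_m$ attached to this arc into the same fiber, which is a copy of $R^m$. This proves the claim, and so $\tau(H_m)>|R|^m$.

Given $n$, take the largest $m$ with $|G|P^m\leq n$ and add isolated vertices to $H_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max-degree}]
Let $h=\Delta-3$, and let $R$ be a tournament with $\tr(R)\leq h$ on $\lfloor2^{h/2}\rfloor\geq2^{(\Delta-5)/2}$ vertices, as in Example~\ref{ex:random}. Let $G$ consist of the arcs $v_iv_j$ for $0\leq i<j\leq h$, together with $sv_0$, $v_0z$ and $v_hz$. Mark the $h$ arcs $v_iv_{i+1}$.

Consider a homomorphism from $G$ to $R\odot F$. Since $R$ has no $\TT{h+1}$, some $v_i$ and $v_j$ with $i<j$ are mapped to the same fiber. Then so is $v_{i+1}$, by Observation~\ref{obs:between}, which proves (i). For (ii), apply the same observation to the paths $sv_0z$, $v_0v_hz$ and $v_0v_iv_h$, in this order.

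The graph given by Lemma~\ref{lem:gadget} has maximum total degree at most $h+3=\Delta$. Since $\log|R|/\log h>(\Delta-5)/(2\log\Delta)$, the theorem follows.
\end{proof}

\begin{example}
The same gadget with $h=2$ works for the directed triangle. Adding the edge $sz$ to its underlying graph gives a $2$-tree, so all graphs $H_m$ have treewidth two and are planar. Thus there are planar acyclic oriented graphs on $n$ vertices with maximum total degree $5$ and $\vec r(H)\geq n^{\log3-o(1)}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:out-degree}]
Apply Theorem~\ref{thm:construction} with $t=\lceil2^{13}k^2/\log^3k\rceil$, and put $h=\tr(R)$. For large $k$ we have
\[\frac{\log|R|}{\log h}\geq\frac{2k^2}{\log^3k}\qquad\text{and}\qquad\sd(R)=O\!\left(\frac{k(\log\log k)^2}{\sqrt{\log k}}\right)\leq k-4.\]

Let $\ell=h+|R|$ and $p=(h+1)\ell$. List the vertices of $H_{k-3,p}$ as $v_1,\ldots,v_N$, layer by layer, and put $z=v_1$. Form $G$ by adding the arcs $v_jv_{j-1}$ and $v_jz$ for all $j\geq2$, where they are not already present, and a new vertex $s$ with the single arc $sv_N$. In each of the layers $L_\ell,L_{2\ell},\ldots,L_{(h+1)\ell}$, mark one arc $v_jv_{j-1}$ with both ends in that layer. The graph $G$ is acyclic and has out-degree at most $k-1$.

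We check that $G$ is a gadget for $R$. Let $f$ be a homomorphism from $G$ to $R\odot F$. Property (ii) follows by applying Observation~\ref{obs:between} to the path $sv_Nz$, and then to $v_jv_{j-1}z$ for $j=N,\ldots,3$.

For (i), apply Lemma~\ref{lem:source} to the $(k-3)$-chain $W_i=f(L_1\cup\dots\cup L_i)$. There is a vertex $a$ that is the source of $\pi(W_i)$ for at least $(p-|R|)/h=\ell+1$ consecutive indices. So there is a multiple $i$ of $\ell$ such that $a$ is the source of both $\pi(W_{i-1})$ and $\pi(W_i)$. Some vertex in $L_1\cup\dots\cup L_{i-1}$ is mapped to the fiber of $a$. If $v_{j-1}$ is mapped to this fiber and $v_j\in L_1\cup\dots\cup L_i$, then $\pi(f(v_j))$ equals $a$ or has an arc to $a$. The latter is impossible, as $a$ is the source of $\pi(W_i)$. By induction on $j$, the whole layer $L_i$ is mapped to the fiber of $a$, including its marked arc.

Now apply Lemma~\ref{lem:gadget} with $P=h+1\leq h^{\log3}$. The resulting graph has out-degree at most $k$, and its in-degree is bounded in terms of $G$, hence in terms of $k$. Finally,
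\[\frac{\log|R|}{\log P}\geq\frac{2}{\log3}\cdot\frac{k^2}{\log^3k}>\frac{k^2}{\log^3k},\]
which completes the proof.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:root} is optimal up to the logarithm, even for $D=1$. This is shown by the following variant of a construction from \cite{ABKKW}. For $1\leq j\leq k^2+k+1$, let $B_j$ be a transitive tournament on the pairs $(j,S)$ with $S\subseteq\{1,\ldots,j-1\}$ and $|S|\leq k$. For $i<j$, direct the arc between $(j,S)$ and $(i,S')$ towards $(i,S')$ exactly when $i\in S$. Given $k$ vertices $(j_1,S_1),\ldots,(j_k,S_k)$, choose $j$ outside all the sets $S_l\cup\{j_l\}$, and let $S=\{j_l:j_l<j\}$. Then $(j,S)$ is a common in-neighbor of the given vertices, so no $k$ vertices dominate the tournament. A bound beyond $k^2$ would therefore need more than a better version of this lemma.

\begin{problem}
Is $\eta_k\leq k^{2+o(1)}$?
\end{problem}

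By Theorems~\ref{thm:equivalence} and~\ref{thm:construction}, a positive answer would mean that the optimal exponent for $\tau_k(p)$ is $k^{2+o(1)}$. For small $k$, Theorem~\ref{thm:equivalence} and Example~\ref{ex:random} give $\tau_3(p)\geq p^{\log3-o(1)}$. They give nothing beyond a linear bound for $\tau_2(p)$.

The graphs in Theorem~\ref{thm:out-degree} have bounded in-degree, but the bound is much larger than $k$. We do not know whether this is necessary.

\begin{problem}
Is there a constant $c$ such that every acyclic oriented graph $H$ on $n\geq2$ vertices with maximum total degree $\Delta\geq1$ satisfies $\vec r(H)\leq n^{c\Delta}$?
\end{problem}

If so, Theorem~\ref{thm:max-degree} would be sharp up to a factor $O(\log\Delta)$ in the exponent.

\begin{thebibliography}{99}

\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka, P. Winkler, Dominating sets in $k$-majority tournaments, \emph{J. Combin. Theory Ser. B} 96 (2006), 374--387.

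\bibitem{AR} N. Alon, V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{AS} N. Alon, J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler, M. K. Warmuth, Learnability and the Vapnik--Chervonenkis dimension, \emph{J. ACM} 36 (1989), 929--965.

\bibitem{CFLS} D. Conlon, J. Fox, C. Lee, B. Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{DS} N. Dragani\'c, B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{EM} P. Erd\H os, L. Moser, On the representation of directed graphs as unions of orderings, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 9 (1964), 125--132.

\bibitem{ES} P. Erd\H os, G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

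\bibitem{FHW} J. Fox, X. He, Y. Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

\bibitem{GJKNS} A. Grzesik, J. Jaworska, B. Kielak, A. Novik, T. \'Slusarczyk, Tur\'an problems for oriented graphs, arXiv:2305.19959.

\bibitem{Haj} S. Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.

\bibitem{HW} D. Haussler, E. Welzl, $\epsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{Lyu} Z. Lyu, Polynomial compressibility and forbidden oriented forests, arXiv:2609.33600.

\bibitem{NSS} T. Nguyen, A. Scott, P. Seymour, Some results and problems on tournament structure, arXiv:2306.02364.

\bibitem{Val} P. Valadkhan, \emph{Extremal oriented graphs and Erd\H os--Hajnal conjecture}, M.Sc. thesis, Simon Fraser University, 2009.

\end{thebibliography}

\end{document}
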